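\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{prop}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\newcommand{\D}{{\mathbb D}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}

\begin{document}

\title{On generating sets of minimal vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euclidean lattices, minimal vectors, perfection, index}

\begin{abstract}
A Euclidean lattice may be generated by its minimal vectors without having a
basis of minimal vectors. We show that this happens for perfect lattices in
every dimension $n\ge 45$. We also prove that the largest number of minimal
vectors needed to generate an $n$-dimensional lattice, perfect or not, is
asymptotic to $\frac{n\log n}{2\log\log n}$.
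\end{abstract}
\maketitle

\section{Introduction}

Conway and Sloane ([C-S]) discovered a lattice of dimension $11$ which is
generated by its minimal vectors, although no $11$ of them form a basis.

For a lattice $L$ generated by its set $S(L)$ of minimal vectors, we measure
this phenomenon by the \emph{generating number}
$$g(L)=\min\{\,|X|\ :\ X\subset S(L),\ X \text{ generates } L\,\}.$$
Thus $L$ has a basis of minimal vectors if and only if $g(L)$ is equal to its
dimension. Let $g(n)$ be the largest value of $g(L)$ in dimension~$n$.

Martinet ([M3]) proved that $g(n)=n$ for $n\le 8$. Martinet and Sch\"urmann
([M-S]) extended this to $n=9$ and showed that $g(10)>10$. Orthogonal sums of
their example give $g(n)\ge n+\lfloor n/10\rfloor$, and we know of no better
lower bound in the literature. Upper bounds follow from the work of Aliev,
Averkov, De Loera and Oertel ([A-A-D-O]) on arbitrary generating sets, but they
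are not linear in~$n$. As for perfect lattices, Cs\'oka ([Cs]) showed that all
of them have a basis of minimal vectors up to dimension~$7$.

These results leave two questions, which to our knowledge have remained open.
\emph{Does a perfect lattice generated by its minimal vectors always have a
basis of minimal vectors? How fast does $g(n)$ grow?} We answer both.

\begin{theorem}\label{nobasis}
In every dimension $n\ge 45$ there is an extreme, hence perfect, lattice which
is generated by its minimal vectors and has no basis of minimal vectors.
\end{theorem}

\begin{theorem}\label{growth}
As $n\to\infty$,
$$g(n)=\frac{n\log n}{2\log\log n}+O\Big(\frac{n\log n}{(\log\log n)^2}\Big).$$
The same estimate holds for the maximum of $g(L)$ over extreme lattices.
\end{theorem}

More generally, Theorem \ref{final} gives the asymptotically sharp bound for
$g(L)$ in terms of the Hermite invariant of $L$. It also shows that, in a
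lattice generated by its minimal vectors, \emph{every} system of $n$ independent
minimal vectors may span a sublattice of index $n^{(1/2+o(1))n}$. The constant
$1/2$ is the largest that Minkowski's theorem allows.

\section{Notation}

The \emph{norm} of $x\in\R^n$ is $N(x)=x\cdot x$. The \emph{minimum} $\min L$ of
a lattice $L$ is the least norm of its non-zero vectors, and $\det L$ is the
determinant of a Gram matrix of $L$. The \emph{Hermite invariant} is
$$\gamma(L)=\frac{\min L}{(\det L)^{1/n}}\,.$$
Minkowski's convex body theorem, applied to a cube, gives $\gamma(L)\le n$. If
$M$ is spanned by $n$ independent minimal vectors of $L$, then
$\det M\le(\min L)^n$ by Hadamard's inequality, whence the classical bound (see
[M1])
\begin{equation}\label{index}
[L:M]\le\gamma(L)^{n/2}.
\end{equation}

A lattice is \emph{extreme} if it is a local maximum of $\gamma$. It is
\emph{perfect} if the matrices $xx^{t}$, $x\in S(L)$, span the space of
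symmetric matrices. We use two theorems of Korkine and Zolotareff (see [M2],
Chapters 3 and~4): extreme lattices are perfect, and for $n\ge 3$ the lattice
$$\D_n=\{x\in\Z^n : x_1+\dots+x_n\equiv 0 \bmod 2\}$$
is extreme. Its minimal vectors are the vectors of norm $2$ in $\Z^n$, and they
generate it.

The \emph{weight} of a vector is the number of its non-zero coordinates. For an
odd prime $p$, a \emph{vector of type $p$} is a vector $u=U/p$, where
$U\in\{0,\pm1\}^n$ has weight $2p^2$. Then $N(u)=2$ and $pu\in\D_n$. We put
$$\delta(x)=\min_{z\in\Z^n}N(x-z)=\sum_{i=1}^n \operatorname{dist}(x_i,\Z)^2 .$$

Let $\cF=(u_\alpha)$ be a finite family of vectors, $u_\alpha$ being of type
$p_\alpha$. In a combination $x=\sum a_\alpha u_\alpha$ with integer
coefficients, we call $\alpha$ \emph{active} if $p_\alpha$ does not divide
$a_\alpha$. We say that $\cF$ is \emph{admissible} if
$$\delta(x)>2\quad\text{for every combination with at least two active indices.}$$

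Logarithms are natural, and all implied constants are absolute.

\medskip

Section 3 attaches an extreme lattice to each admissible family. An explicit
family of five vectors proves Theorem \ref{nobasis} in Section~4. Section~5
constructs large families involving many primes. In Section~6 we compare them
with a general upper bound and deduce Theorem \ref{growth}.

\section{Lattices containing $\D_n$}

We enlarge a root lattice without lowering its minimum, a way of producing
extreme lattices used by Coxeter in [Co].

\begin{prop}\label{lattice}
Let $\cF=(u_\alpha)$ be a non-empty admissible family in $\R^n$, and let $L$ be
the lattice generated by $\D_n$ and $\cF$.

{\rm(i)} The group $L/\D_n$ is the direct sum of the cyclic groups, of orders
$p_\alpha$, generated by the classes of the $u_\alpha$.

{\rm(ii)} We have $\min L=2$ and $S(L)=S(\D_n)\cup\{\pm u_\alpha\}$.

{\rm(iii)} The lattice $L$ is extreme and is generated by its minimal vectors.

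{\rm(iv)} A subset of $S(L)$ which generates $L$ contains $u_\alpha$ or
$-u_\alpha$ for every $\alpha$. In particular $g(L)\ge|\cF|$.

{\rm(v)} Any $n$ independent minimal vectors span a sublattice of index at least
$(\max p_\alpha)^{-n}\prod p_\alpha$.
\end{prop}

\begin{proof}
Every $x\in L$ can be written $x=z+\sum a_\alpha u_\alpha$, with $z\in\D_n$ and
$|a_\alpha|<p_\alpha/2$. If at least two $a_\alpha$ are non-zero, then
$N(x)\ge\delta(x)>2$.

Suppose that exactly one $a_\alpha$ is non-zero. The coordinates of
$a_\alpha u_\alpha$ are smaller than $1/2$ in absolute value, so this vector is
the unique shortest element of its class modulo $\Z^n$. Hence
$N(x)\ge 2a_\alpha^2\ge2$, and $N(x)=2$ only for $x=\pm u_\alpha$.

This proves (ii). It also shows that $x\ne0$ as soon as some $a_\alpha$ is
non-zero, which is (i).

By (ii), $S(L)$ generates $L$. Let $f$ be a linear map of determinant $1$, close
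to the identity. As $\D_n$ is extreme, $\min f(L)\le\min f(\D_n)\le 2$, and so
$\gamma(f(L))\le\gamma(L)$. This gives (iii).

Finally let $X\subset S(L)$. By (i) and (ii), the image of $X$ in $L/\D_n$
generates the sum of those cyclic factors for which $u_\alpha$ or $-u_\alpha$
belongs to $X$. Assertion (iv) follows. If $|X|=n$, this subgroup has order at
most $(\max p_\alpha)^n$, whence (v).
\end{proof}

\begin{lemma}\label{blocks}
A union of admissible families supported on pairwise disjoint sets of
coordinates is admissible. An admissible family remains so when zero coordinates
are added.
\end{lemma}

\begin{proof}
The function $\delta$ is a sum over the coordinates, which makes the second
assertion clear. For the first, consider a combination with at least two active
indices. If one family contains two of them, its coordinates already contribute
more than $2$ to $\delta$. Otherwise two families contain exactly one active
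index each, and each contributes at least~$2$.
\end{proof}

\section{A family of five vectors of type $3$}

\begin{prop}\label{five}
There is an admissible family of five vectors $u_1,\dots,u_5$ of type $3$ in
$\R^{45}$ such that $3(u_1+\dots+u_5)\in 2\D_{45}$.
\end{prop}

\begin{proof}
Partition the $45$ coordinates into ten sets $E_{ij}$, $1\le i<j\le5$, with
$$|E_{ij}|=4\ \text{ if } j-i\in\{1,4\},\qquad
  |E_{ij}|=5\ \text{ if } j-i\in\{2,3\}.$$
We define $U_1,\dots,U_5$ on $E_{ij}$ by
$$U_i=(1,1,1,\dots,1),\qquad U_j=(1,1,-1,\dots,-1),$$
the three other vectors being zero there. Each $U_i$ has weight $4+4+5+5=18$, so
$u_i=U_i/3$ is of type $3$. Moreover $U_1+\dots+U_5=2w$, where $w$ has twenty
coordinates equal to $1$ and the others zero. Thus $w\in\D_{45}$.

Consider a combination $x=\sum a_iu_i$ with $t\ge2$ active indices, and count its
non-integral coordinates. If exactly one of $i,j$ is active, all the coordinates
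in $E_{ij}$ are non-integral. If both are active, one of $a_i+a_j$ and $a_i-a_j$
is prime to $3$, so that $E_{ij}$ contains at least two non-integral
coordinates. The total is at least
$$4t(5-t)+t(t-1),$$
which equals $26$, $30$, $28$, $20$ for $t=2,3,4,5$. Hence
$\delta(x)\ge 20/9>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nobasis}]
For $n\ge45$, regard this family as a family in $\R^n$. By Lemma \ref{blocks}
and Proposition \ref{lattice}, the corresponding lattice $L$ is extreme and is
generated by its minimal vectors. A basis of minimal vectors would contain
$u_1,\dots,u_5$ up to signs, so these five vectors would be independent in the
$\F_2$-space $L/2L$. But their sum $s$ satisfies $3s=2w$ with $w\in L$, and
therefore $s=2(w-s)\in 2L$.
\end{proof}

[{\small With [M-S], this places the least dimension of such a perfect lattice
between $10$ and $45$. We have not determined it.}]

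\section{Families involving many primes}

\begin{theorem}\label{large}
For every sufficiently large $n$ there are a set $\cP$ of primes in the interval
$(\log n,\,2\log n]$, of product at most $\sqrt n$, and an admissible family
$\cF$ in $\R^n$ with types in $\cP$, such that
$$|\cF|=\frac{n\log n}{2\log\log n}\Big(1+O\Big(\frac1{\log\log n}\Big)\Big).$$
\end{theorem}

The vectors will be chosen at random. Their analysis is a first moment argument,
of the kind used for sparse codes by Gallager ([G]) and for sparse matrices over
finite fields by Bl\"omer, Karp and Welzl ([B-K-W]). We need the
Chernoff--Hoeffding bounds ([D-P], Theorem~1.1): if $Z$ is a sum of independent
variables with values in $[0,1]$, and $\mu$ is its mean, then for
$0<\varepsilon<1$
\begin{equation}\label{chernoff}
\begin{aligned}
\Pr\big(Z\le(1-\varepsilon)\mu\big)&\le e^{-\varepsilon^2\mu/2},\\
\Pr\big(Z\ge(1+\varepsilon)\mu\big)&\le e^{-\varepsilon^2\mu/3}.
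\end{aligned}
\end{equation}

Throughout this section $n$ is large, and we put
$$y=\log n,\qquad T=\frac n{y^4},\qquad m=n-\lceil 8y^2\rceil,$$
$$r=\Big\lfloor\frac{y/2-2\log y}{\log (2y)}\Big\rfloor,\qquad
  k=\Big\lfloor\Big(1-\frac4{\log y}\Big)m\Big\rfloor .$$
By the prime number theorem, $(y,2y]$ contains $(2+o(1))r$ primes. Let $\cP$
consist of $r$ of them. Their product $P$ satisfies
\begin{equation}\label{product}
P^2\le(2y)^{2r}\le T.
\end{equation}

The indices are the $rk$ pairs $\alpha=(p,j)$ with $p\in\cP$ and $1\le j\le k$,
and we set $p_\alpha=p$. For each of them we choose a random vector
$V_\alpha\in\{0,\pm1\}^m$. All the coordinates of all these vectors are
independent. A coordinate of $V_{p,j}$ takes each of the values $1$ and $-1$
with probability $\eta_p/2$, where
$$\eta_p=\frac{3p^2}{2m}\le\frac{6y^2}m<\frac12 .$$
Note that $r\le y$, and that $rk$ and the numbers $pk$ are at most
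$n^2=e^{2y}$.

We first deal with small sets of indices. For a set $J$ of indices and
$\alpha\in J$, let $n_\alpha(J)$ be the number of coordinates at which
$V_\alpha$ is non-zero while all the other $V_\beta$, $\beta\in J$, vanish.

\begin{lemma}\label{few}
The following hold with probability tending to $1$.

{\rm(i)} Every $V_\alpha$ has weight at most $2p_\alpha^2$.

{\rm(ii)} For every $J$ with $2\le|J|\le rT$, we have
$\sum_{\alpha\in J}n_\alpha(J)/p_\alpha^2>|J|$.
\end{lemma}

\begin{proof}
The weight of $V_\alpha$ has mean $3p_\alpha^2/2$. By \eqref{chernoff} with
$\varepsilon=1/3$, assertion (i) fails with probability at most
$e^{2y-y^2/18}$.

For (ii), fix $J$, of cardinality $t$, and put
$Z=y^2\sum_{\alpha\in J}n_\alpha(J)/p_\alpha^2$. A coordinate is counted in at
most one $n_\alpha(J)$, and $p_\alpha>y$. Hence $Z$ is a sum of $m$ independent
variables with values in $[0,1]$, one for each coordinate. We have
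$$\sum_{\beta\in J}\eta_{p_\beta}\le rT\,\frac{6y^2}m\le\frac{6n}{ym}\le\frac19,$$
so the mean of $Z$ satisfies
$$\mu\ge y^2\sum_{\alpha\in J}\frac{m\,\eta_{p_\alpha}}{p_\alpha^2}\cdot\frac89
      =\frac43\,y^2t .$$
By \eqref{chernoff} with $\varepsilon=1/4$, the probability that $Z\le y^2t$ is
at most $e^{-y^2t/24}$. There are at most $e^{2yt}$ sets $J$ of cardinality $t$,
and $\sum_{t\ge2}e^{(2y-y^2/24)t}$ tends to~$0$.
\end{proof}

For large sets of indices it is enough to consider one prime at a time.

\begin{lemma}\label{many}
The following holds with probability tending to $1$. For every $p\in\cP$ and
every $a\in\F_p^k$ of weight greater than $T$, the vector
$\sum_j a_jV_{p,j}\in\F_p^m$ has weight greater than $2T$.
\end{lemma}

\begin{proof}
Fix $p$ and a vector $a$ of weight $t>T$, and write $\eta=\eta_p$ and
$\tau=t/m$. Thus $t\eta=\frac32p^2\tau$. The coordinates of $\sum a_jV_{p,j}$
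are $m$ independent copies of a variable $\xi\in\F_p$. Let $W$ be the number of
those which are non-zero.

\smallskip

{\sl Case $p^2\tau<e^8$.} The variable $\xi$ is non-zero whenever exactly one of
its $t$ terms is non-zero. Since $1-\eta\ge e^{-2\eta}$, the mean of $W$ is at
least
$$m\,t\eta\,e^{-2t\eta}\ge c\,y^2t,\qquad\text{where } c=\exp(-3e^8).$$
For large $n$ this exceeds $4T$, and \eqref{chernoff} with $\varepsilon=1/2$
gives $\Pr(W\le2T)\le e^{-cy^2t/8}$. There are at most $(pk)^t\le e^{2yt}$
vectors $a$ of weight $t$. The total probability of failure in this case is thus
at most $r\sum_{t\ge1}e^{(2y-cy^2/8)t}$, which tends to~$0$.

\smallskip

{\sl Case $p^2\tau\ge e^8$.} Put $\varphi(h)=1-\eta+\eta\cos(2\pi h/p)$ for
$h\in\F_p$. These numbers are non-negative. Fourier inversion and the inequality
between the arithmetic and geometric means give
$$\Pr(\xi=0)=\frac1p\sum_{h}\prod_{a_j\ne0}\varphi(ha_j)
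 \le\frac1{pt}\sum_{a_j\ne0}\sum_h\varphi(ha_j)^t
 =\frac1p\sum_h\varphi(h)^t .$$
For an integer $h$ with $|h|<p/2$ we have $1-\cos(2\pi h/p)\ge8h^2/p^2$, hence
$\varphi(h)^t\le e^{-12\tau h^2}$. Comparing the sum with an integral, and using
$\tau\le1$, we get
$$\Pr(\xi=0)\le\frac1p\Big(1+\sqrt{\frac\pi{12\tau}}\Big)\le q,
\qquad\text{where } q=\frac2{p\sqrt\tau}.$$
As $1/p\le q\le1$, summing over the possible sets of zero coordinates yields
$$\Pr(W\le2T)\le2^mq^{m-2T}\le p^{2T}(2q)^m .$$
There are at most $2^mp^{\tau m}$ vectors $a$ of weight $t$. The probability of
failure for given $p$ and $t$ is therefore at most
\begin{equation}\label{failure}
p^{2T}\big(8e^{-f(\tau)}\big)^m,\qquad\text{where }
f(\tau)=(1-\tau)\log p+\tfrac12\log\tau .
\end{equation}

Now $\tau$ lies between $\tau_0=e^8/p^2$ and $\tau_1=1-4/\log y$, and
$$f(\tau_0)=4-\tau_0\log p,\qquad f(\tau_1)\ge4+\tfrac12\log\tau_1 .$$
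Both right-hand sides tend to $4$. Since $f$ is concave, $f(\tau)\ge7/2$ for
large $n$. Moreover $\log8<2.1$ and $2T\log p=o(m)$, so \eqref{failure} is at
most $e^{-m}$. It remains to sum over at most $n^2$ pairs $(p,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Fix vectors $V_\alpha$ satisfying the conclusions of both lemmas. By Lemma
\ref{few}\,(i), and because $n-m\ge2p_\alpha^2$, we can append $n-m$ coordinates
equal to $0$ or $1$ to $V_\alpha$ so as to obtain a vector $U_\alpha$ of weight
exactly $2p_\alpha^2$. Let $\cF$ be the family of the
$u_\alpha=U_\alpha/p_\alpha$. Its cardinality $rk$ is as announced, and
$P\le\sqrt n$ by \eqref{product}.

Let $x=\sum a_\alpha u_\alpha$ have a set $J$ of at least two active indices. We
must show that $\delta(x)>2$.

Suppose first that $|J|\le rT$. A coordinate counted in $n_\alpha(J)$ is
congruent to $\pm a_\alpha/p_\alpha$ modulo $\Z$, so it contributes at least
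$1/p_\alpha^2$ to $\delta(x)$. By Lemma \ref{few}\,(ii), $\delta(x)>|J|\ge2$.

Suppose now that $|J|>rT$. Then some prime $p$ occurs in more than $T$ active
indices. For $i\le m$, the number $Px_i$ is an integer, and
$$Px_i\equiv\frac Pp\sum_j a_{p,j}(V_{p,j})_i\pmod p .$$
By Lemma \ref{many}, more than $2T$ of these integers are prime to $p$. The
corresponding $x_i$ are at distance at least $1/P$ from $\Z$. Hence
$\delta(x)>2T/P^2\ge2$, by \eqref{product}.
\end{proof}

\section{Generating number and Hermite invariant}

We now prove a statement which contains Theorem \ref{growth}.

\begin{theorem}\label{final}
There are absolute constants $C$ and $x_0$ with the following property. Let
$x_0\le x\le n$, and put $\varepsilon=C/\log\log x$.

{\rm(1)} If $L$ has dimension $n$, is generated by its minimal vectors and
satisfies $\gamma(L)\le x$, then
$$g(L)\le(1+\varepsilon)\,\frac{n\log x}{2\log\log x}\,.$$

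{\rm(2)} There is an extreme lattice $L\subset\Z^n$ of dimension $n$, generated
by its minimal vectors, such that $\gamma(L)\le\min L\le x$ and
$$g(L)\ge(1-\varepsilon)\,\frac{n\log x}{2\log\log x}\,.$$
Moreover, every sublattice $M$ spanned by $n$ independent minimal vectors of
this lattice satisfies
$$x^{(1-\varepsilon)n/2}\le[L:M]\le x^{n/2}.$$
\end{theorem}

\begin{proof}
(1) We add generators one prime at a time, as in [A-A-D-O]. Let $M$ be spanned
by $n$ independent minimal vectors, and put $G=L/M$. For a prime $p$, let $d_p$
be the dimension of $G/pG$ over $\F_p$. Then $d_p\le n$, and by \eqref{index}
$$\sum_pd_p\log p\le\log|G|\le\frac n2\log x .$$
As $S(L)$ generates $L$, we can choose for each $p$ a set of $d_p$ minimal
vectors whose images form a basis of $G/pG$. Let $H\subset G$ be generated by
the images of all these vectors. Multiplication by any prime is onto in the
finite group $G/H$, so $H=G$. Consequently $g(L)\le n+\sum d_p$.

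Put $z=\log x$. In the identity
$$\log z\,\sum_pd_p=\sum_pd_p\log p+\sum_pd_p\log\frac zp\,,$$
the terms with $p>z$ in the last sum are at most $0$. By Chebyshev's bound for
the prime counting function $\pi$,
$$\sum_{p\le z}\log\frac zp=\int_2^z\frac{\pi(t)}t\,dt=O\Big(\frac z{\log z}\Big).$$
It follows that
$$g(L)\le n+\frac{nz}{2\log z}+O\Big(\frac{nz}{(\log z)^2}\Big),$$
and the term $n$ is absorbed by the error term.

\smallskip

(2) Put $\nu=\lfloor x/\log x\rfloor$ and $b=\lfloor n/\nu\rfloor$. Since
$n\ge x$, we have $b\nu=n(1+O(1/\log x))$. Apply Theorem \ref{large} in
dimension $\nu$, and let $P\le\sqrt\nu$ be the product of the primes it
provides. Place $b$ copies of the family on disjoint sets of coordinates of
$\R^n$. By Lemma \ref{blocks} we obtain an admissible family $\cF$, and as
$\log\nu=\log x+O(\log\log x)$,
$$|\cF|=\frac{n\log x}{2\log\log x}\Big(1+O\Big(\frac1{\log\log x}\Big)\Big).$$

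Let $L_0$ be generated by $\D_n$ and $\cF$, and put $L=PL_0$. Then
$L\subset\Z^n$, so $\det L\ge1$ and
$$\gamma(L)\le\min L=2P^2\le2\nu\le x .$$
By Proposition \ref{lattice}, $L$ is extreme, it is generated by its minimal
vectors, and $g(L)\ge|\cF|$.

The upper bound for $[L:M]$ is \eqref{index}. For the lower bound, recall that
all the types lie between $\log\nu$ and $2\log\nu$. Proposition
\ref{lattice}\,(v) then gives
\begin{align*}
\log\,[L:M]&\ge|\cF|\log\log\nu-n\log(2\log\nu)\\
&=\frac n2\log x\,\Big(1+O\Big(\frac1{\log\log x}\Big)\Big).\qedhere
\end{align*}
\end{proof}

Every $n$-dimensional lattice satisfies $\gamma(L)\le n$. Theorem \ref{growth}
is therefore the case $x=n$ of Theorem \ref{final}.

\end{document}
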